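\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Moser type inequalities in $\mathbb{R}^2$ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassani, Sani and Tarsi proved that the constant in the Adachi-Tanaka
inequality grows at most like $(4\pi-\beta)^{-1}$, and that this bound is
equivalent to the critical inequality of Ruf. We give a direct proof, with an
explicit constant, which assumes no exponential inequality. After
symmetrization, it consists in applying one integration by parts formula to
three functions and adding the results. Moser's inequality and the existence of
extremals for the Adachi-Tanaka inequality follow in a few lines.
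\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain. By a theorem of Moser \cite{M},
there is an absolute constant $M$ such that
\begin{equation}\label{Moser}
\int_\Omega\bigl(e^{4\pi u^2}-1\bigr)\,dx\leq M|\Omega|,
\qquad u\in H^1_0(\Omega),\quad \|\nabla u\|_2\leq1 .
\end{equation}
In the whole plane the $L^2$ norm takes over the role of the measure of the
domain. For $u\in H^1(\R^2)$ let
\[
J_\beta(u):=\int_{\R^2}\bigl(e^{\beta u^2}-1\bigr)\,dx .
\]
After earlier work of Cao \cite{Cao}, Adachi and Tanaka \cite{AT} showed that
$J_\beta(u)\leq C(\beta)\|u\|_2^2$ whenever $\|\nabla u\|_2\leq1$ and
$\beta<4\pi$, and that this fails for $\beta=4\pi$. Ruf \cite{R} reached the
endpoint by constraining the full Sobolev norm:
\begin{equation}\label{Ruf}
d:=\sup_{\|\nabla u\|_2^2+\|u\|_2^2\leq1}J_{4\pi}(u)<\infty .
\end{equation}

The two results are linked by the main theorem of Cassani, Sani and Tarsi
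\cite[Theorem 1.2]{CST}. The purpose of this note is to give a simpler proof of
that theorem, which also provides explicit constants.

\begin{thm}\label{main}
There is a constant $C$ such that, if $u\in H^1(\R^2)$, $\|\nabla u\|_2\leq1$
and $\beta<4\pi$, then
\begin{equation}\label{AT}
J_\beta(u)\leq\frac{C}{1-\frac{\beta}{4\pi}}\,\|u\|_2^2 .
\end{equation}
Moreover, \eqref{Ruf} and \eqref{AT} are equivalent: the best constant $C_*$ in
\eqref{AT} satisfies $C_*\leq d\leq4C_*$. Both $C_*$ and $d$ are at most
$96\pi$.
\end{thm}

The equivalence is a matter of scaling, and the difficulty is to prove one of
the two inequalities. In \cite{CST} it is met by quoting \eqref{Ruf}, which
rests on Moser's work. Lam, Lu and Zhang \cite{LLZ} avoid \eqref{Ruf}: they
truncate $u$ and quote \eqref{Moser} on a superlevel set. In turn, the proofs
of \eqref{Moser} by Moser \cite{M}, Adams \cite{A}, Marshall \cite{Ma} and
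recently Li and Sun \cite{LS} go through a quantitative analysis of near
equality in H\"older's inequality. A third route is the stronger ``exact
growth'' inequality of Ibrahim, Masmoudi and Nakanishi \cite{IMN}. Its proof
combines a sharp radial estimate with a discretization, in which the scales are
sorted into two classes and summed separately.

The proof given here needs none of these steps. Its only tool beyond basic real
analysis is the P\'olya-Szeg\H{o} inequality. We use the elementary identity
\eqref{id} three times, and add the results after completing a square. In
particular, \eqref{Moser} is not an ingredient but a consequence, see
Remark \ref{remMoser}. The closest earlier argument is that of \cite{IMN}, and
Remark \ref{remcredit} describes what the two have in common.

For completeness we also recover the companion result
\cite[Theorem 1.1]{CST}. Its existence part is also due to Ishiwata, Nakamura
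and Wadade \cite{INW}.

\begin{thm}\label{att}
Let $0\leq\delta<1$ and $K>0$. The supremum of $J_\beta$ on the set
\[
\{u\in H^1(\R^2):\ \|\nabla u\|_2\leq1-\delta,\ \|u\|_2\leq K\}
\]
is finite and attained if $0<\beta<4\pi(1-\delta)^{-2}$, and is infinite if
$\beta=4\pi(1-\delta)^{-2}$.
\end{thm}

\noindent Here dominated convergence replaces the compactness theorem of
\cite{IMN} used in \cite{CST}. The second part of \cite{CST}, on the zero mass
case, is a separate matter which we do not treat.

\section{One identity and three functions: proof of Theorem \ref{main}}

\subsection{An inequality on the line}
Let $d\nu:=e^{-s}\,ds$ on $\R$. Integrals without limits are taken over $\R$.

\begin{prop}\label{key}
Let $w:\R\to[0,\infty)$ be bounded, nondecreasing, locally absolutely
continuous and zero near $-\infty$, with $\int (w')^2\,ds<1$. Then
\[
\int\bigl(e^{w^2}-1\bigr)\,d\nu\leq24\int\frac{w^2}{E}\,d\nu,
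\qquad\text{where}\quad E(s):=1-\int_s^\infty w'(r)^2\,dr .
\]
\end{prop}

\begin{proof}
Set
\[
G:=e^{w^2}-1,\qquad z:=\frac{w^2}{E},\qquad p:=\frac{ww'}{E}\geq0,
\qquad N:=\int z\,d\nu .
\]
Since $E'=(w')^2$, we have almost everywhere
\begin{equation}\label{square}
1-z'=(1-p)^2,\qquad (w^2)'=2Ep .
\end{equation}
Let $y$ be any of the functions $z$, $w^2$, $\frac34z$. Integrating the
derivative of $(e^y-1-y)e^{-s}$ gives
\begin{equation}\label{id}
\int(1-y')(e^y-1)\,d\nu=\int y\,d\nu .
\end{equation}
Here the boundary terms vanish and the integrals converge absolutely, because
$y$ is bounded and zero near $-\infty$, and $p\in L^2(\R)$.

For $y=z$ we have $y\geq w^2$, so \eqref{id} yields
\begin{equation}\label{one}
\int(1-p)^2\,G\,d\nu\leq N .
\end{equation}
For $y=w^2$ it yields
\begin{equation}\label{two}
\int(2Ep-1)\,G\,d\nu\leq0 .
\end{equation}
For $y=\frac34z$ we have $1-y'\geq\frac14$, and $y\geq w^2$ on
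$A:=\{E<\frac34\}$, so it yields
\begin{equation}\label{three}
\int\mathbf 1_A\,G\,d\nu\leq3N .
\end{equation}
Finally,
\begin{equation}\label{sum}
1\leq9(1-p)^2+4(2Ep-1)+5\cdot\mathbf 1_A .
\end{equation}
Indeed, on $A$ the right hand side is at least $-4+5$, and off $A$ it is at
least $9(1-p)^2+6p-4=(3p-2)^2+1$. Integrating \eqref{sum} against $G\,d\nu$ and
using \eqref{one}--\eqref{three}, we get $\int G\,d\nu\leq9N+15N=24N$.
\end{proof}

\subsection{Back to the plane}
We recall the P\'olya-Szeg\H{o} inequality, see
\cite[Section 3.3 and Lemma 7.17]{LL}. For $u\in H^1(\R^2)$, let $u^\sharp$ be
the nonnegative, radially nonincreasing function equimeasurable with $|u|$. Then
$u^\sharp\in H^1(\R^2)$ and $\|\nabla u^\sharp\|_2\leq\|\nabla u\|_2$.

Let $u\in C_c^\infty(\R^2)$ with $\|\nabla u\|_2<1$ and, following Moser, put
\begin{equation}\label{change}
w(s):=\sqrt{4\pi}\,u^\sharp(x),\qquad \pi|x|^2=e^{-s}.
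\end{equation}
Then
\[
\int(w')^2\,ds=\|\nabla u^\sharp\|_2^2,\qquad
\int w^2\,d\nu=4\pi\|u\|_2^2,\qquad
\int\bigl(e^{w^2}-1\bigr)\,d\nu=J_{4\pi}(u).
\]
As $u^\sharp$ is a bounded, compactly supported, radially nonincreasing $H^1$
function, Proposition \ref{key} applies to $w$. Since
$E\geq1-\|\nabla u\|_2^2$, we obtain
\begin{equation}\label{both}
J_{4\pi}(u)\leq96\pi\,\frac{\|u\|_2^2}{1-\|\nabla u\|_2^2}.
\end{equation}
By density and Fatou's lemma, \eqref{both} holds for all $u\in H^1(\R^2)$ with
$\|\nabla u\|_2<1$.

Applying \eqref{both} to $\sqrt{\beta/4\pi}\,u$ gives \eqref{AT} for
$0<\beta<4\pi$, with $24\beta\leq96\pi$ in place of $C$. The case $\beta\leq0$
is trivial. If $u\neq0$ is admissible in \eqref{Ruf}, the quotient in
\eqref{both} is at most $1$, and hence $d\leq96\pi$.

\subsection{The equivalence}
This step is the scaling argument of \cite{CST}, with a choice of parameter
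that removes the distinction of cases made there. It does not use \eqref{both}.

Assume \eqref{Ruf}, and let $u\neq0$, $\|\nabla u\|_2\leq1$ and
$\theta:=\beta/4\pi\in(0,1)$. The function $v(x):=\sqrt\theta\,u(\mu x)$, where
$\mu^2:=\theta\|u\|_2^2/(1-\theta)$, satisfies $\|\nabla v\|_2^2\leq\theta$ and
$\|v\|_2^2=1-\theta$. Therefore
\[
J_\beta(u)=\mu^2J_{4\pi}(v)\leq\frac{d}{1-\theta}\,\|u\|_2^2 .
\]
Conversely, assume \eqref{AT}, let $u\neq0$ be admissible in \eqref{Ruf} and
put $\theta:=1-\frac12\|u\|_2^2$. Then $\frac12\leq\theta<1$ and
$\|\nabla u\|_2^2\leq\theta$, so that
\[
J_{4\pi}(u)=J_{4\pi\theta}\Bigl(\frac{u}{\sqrt\theta}\Bigr)
\leq\frac{C\|u\|_2^2}{\theta(1-\theta)}=\frac{2C}{\theta}\leq4C .
\]
Thus $C_*\leq d\leq4C_*$, and Theorem \ref{main} is proved. \qed

\begin{rem}\label{remcredit}
The function $z$ is not new. The exponent $z(s)-s$ appears in the tail estimate
of Carleson and Chang \cite{CC}. A discrete form of the first identity in
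\eqref{square}, including the square, is used in \cite[Section 4]{IMN}, where
the region in which the accumulated energy is below a threshold is also set
apart. Normalization by a partial Dirichlet integral likewise underlies the
recent proof of the Chang-Marshall inequality by Frank and Ivanisvili
\cite{FI}.

What we add is the comparison of \eqref{one} with \eqref{two}. With respect to
the measure $G\,d\nu$, the first says that $p$ is close to $1$ outside a set of
mass $O(N)$, while the second says that $2Ep$ is at most $1$ on average. By
\eqref{three} we have $E\geq\frac34$ outside a set of mass $3N$, so the two are
compatible only if the total mass is $O(N)$.
\end{rem}

\section{Sharpness and extremals: proof of Theorem \ref{att}}

The substitution $u(x)=(1-\delta)\,v\bigl((1-\delta)x/K\bigr)$ gives
$J_\beta(u)=K^2(1-\delta)^{-2}J_{\beta(1-\delta)^2}(v)$ and reduces the theorem
to the case $\delta=0$, $K=1$. Let
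\[
B:=\{u\in H^1(\R^2):\ \|\nabla u\|_2\leq1,\ \|u\|_2\leq1\},
\qquad\sigma_\beta:=\sup_B J_\beta .
\]
By Theorem \ref{main}, $\sigma_\beta<\infty$ for $\beta<4\pi$. If $u\neq0$ and
$\|\nabla u\|_2\leq1$, the dilation $\widetilde u(x):=u(\|u\|_2\,x)$ satisfies
\begin{equation}\label{dil}
\widetilde u\in B,\qquad J_\beta(\widetilde u)=\frac{J_\beta(u)}{\|u\|_2^2}.
\end{equation}

\subsection{Failure at the endpoint}
As in \cite{AT,IMN}, we use Moser's functions $u_k$, which correspond through
\eqref{change} to $w_k(s)=\min\{s_+,k\}/\sqrt k$. They satisfy
\[
\|\nabla u_k\|_2=1,\qquad
4\pi\|u_k\|_2^2\leq\frac1k\int_0^\infty s^2\,d\nu=\frac2k,\qquad
J_{4\pi}(u_k)\geq\int_k^\infty(e^k-1)\,d\nu=1-e^{-k}.
\]
By \eqref{dil}, $\sigma_{4\pi}\geq2\pi k(1-e^{-k})$ for every $k\geq1$, so
$\sigma_{4\pi}=\infty$.

\subsection{Existence of a maximizer}
Let $0<\beta<4\pi$ and write
\[
J_\beta(u)=\beta\|u\|_2^2+P(u),\qquad
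P(u):=\int_{\R^2}Q(\beta u^2)\,dx,\qquad Q(y):=e^y-1-y .
\]
Since $P(u)>0$ for $u\neq0$, \eqref{dil} shows that $\sigma_\beta>\beta$. Take
a maximizing sequence $u_n=u_n^\sharp\in B$. Along a subsequence it converges
weakly in $H^1(\R^2)$ and almost everywhere to some $u\in B$.

Fix $q>1$ with $q\beta<4\pi$ and let $t:=\pi|x|^2$. As $u_n$ is radially
nonincreasing, we have $t\,(e^{q\beta u_n(x)^2}-1)\leq\sigma_{q\beta}$, whence
\[
Q\bigl(\beta u_n(x)^2\bigr)\leq
Q\Bigl(\frac1q\log\Bigl(1+\frac{\sigma_{q\beta}}{t}\Bigr)\Bigr).
\]
The right hand side is $O(t^{-1/q})$ as $t\to0$ and $O(t^{-2})$ as
$t\to\infty$, so it is integrable on $\R^2$. By dominated convergence,
\[
P(u)=\lim_{n\to\infty}P(u_n)\geq\sigma_\beta-\beta>0 .
\]
(The convergence is an instance of the compactness principle of Strauss
\cite{S}.) Hence $u\neq0$ and, as in \cite{CST}, a dilation concludes the
proof: by \eqref{dil},
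\[
J_\beta(\widetilde u)=\beta+\frac{P(u)}{\|u\|_2^2}\geq\sigma_\beta,
\]
so $\widetilde u$ is a maximizer. \qed

\section{Final remarks}

\begin{rem}\label{remMoser}
Proposition \ref{key} contains Moser's inequality. Let
$u\in C_c^\infty(\Omega)$ with $\|\nabla u\|_2<1$. Then $z$ vanishes for
$s\leq s_0:=-\log|\Omega|$, and $z'\leq1$ by \eqref{square}. Hence
$z\leq(s-s_0)_+$ and $N\leq e^{-s_0}=|\Omega|$. By density and Fatou's lemma,
\eqref{Moser} holds with $M=24$.
\end{rem}

\begin{rem}
We do not claim that the constant $24$ is optimal. However, the bounds obtained
above,
\[
\beta<\sigma_\beta\leq\frac{24\beta}{1-\beta/4\pi},\qquad 0<\beta<4\pi,
\]
have the right order as $\beta\to0$, and the rate of the upper bound as
$\beta\to4\pi$ is sharp by \cite[Theorem 1.1]{LLZ}.
\end{rem}

\end{document}
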